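\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Example}]}{\end{trivlist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bm}{\mathbf}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ind}{ind}

\title{An Asynchronous Computability Theorem for Game Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
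\maketitle

\begin{abstract}
Jaggard, Lutz, Schapira, and Wright showed that asynchronous decision makers who have bounded recall and ignore their own actions cannot be guaranteed to settle on one of several equilibria. They asked whether the topological methods of distributed computing can say more. We determine exactly which colorless tasks such dynamics can solve. With at least three actions per node, dynamics that have no feedback cycle of length at most $t$ solve precisely the tasks that read/write protocols can solve despite $t$ crashes. In particular, ignoring one's own action costs exactly one crash. With two actions per node, it costs as much as arbitrarily many crashes: the solvable tasks are the wait-free ones. The impossibility results come from a theorem on the shape of attracting sets, whose zero-dimensional case is the known non-convergence result. We also prove an ordinal index theorem for two-action games, and we use it to show that self-stabilizing mutual exclusion is impossible for asynchronous Boolean circuits, although two three-valued gates make it possible.
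\end{abstract}

\section{Introduction}

Players who best respond, routers that select paths, and gates in a circuit all follow a simple kind of rule. Each looks at what the others are doing and overwrites its own action. Jaggard, Lutz, Schapira, and Wright~\cite{JLSW} studied such rules under adversarial scheduling. They proved that if the rules have bounded recall and are \emph{self-independent}, meaning that no node looks at its own actions, then a system with two limit states has a fair trajectory that does not converge.

That theorem resembles the result of Fischer, Lynch, and Paterson~\cite{FLP} that consensus cannot tolerate one crash, and both are proved by valency arguments. Yet no node ever fails in these dynamics, and Jaggard et al.\ saw no immediate translation between the two results. In fault-tolerant computing, the impossibility of consensus turned out to be the lowest-dimensional case of a topological characterization of solvability~\cite{BG,HS,SZ,HKR}. Jaggard et al.\ asked whether topology could be similarly useful for strategic dynamics. Behind this lies a basic question: what can these dynamics do, and is the inability to choose between two outcomes their only limitation?

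Our main contribution (Theorem~\ref{thm:main}) answers this question for all \emph{colorless tasks}, the standard class of problems that includes consensus, set agreement, and approximate agreement. Call a system \emph{$t$-independent} if no node's action can influence its own reaction through a chain of at most $t$ dependencies. Self independence is the case $t=1$. The tasks solvable by bounded-recall dynamics, with no failures at all, are exactly those solvable in shared memory with the following tolerance for crashes.

\begin{center}
\begin{tabular}{lcc}
\toprule
 & two actions per node & three or more actions\\
\midrule
unrestricted ($t=0$) & $0$-resilient & $0$-resilient\\
self-independent ($t=1$) & wait-free & $1$-resilient\\
$t$-independent ($t\geq2$) & wait-free & $t$-resilient\\
\bottomrule
\end{tabular}
\end{center}

The impossibility half follows from Theorem~\ref{thm:shape}. It implies that the mixed profiles supported in a closed, globally attracting set form a $(t-1)$-connected space, and a contractible one for self-independent nodes with two actions. The possibility half rests on a ring of $t+1$ three-valued nodes that copy one another. The ring may never converge, but what an observer can learn from it has the shape of a $t$-dimensional sphere, and this is enough to solve $(t+1)$-set agreement.

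We then turn to dynamics started in an arbitrary state. We prove an ordinal counterpart of the existence and oddness of Nash equilibria for two-action games (Theorem~\ref{thm:index}). We also characterize which combinations of a safety constraint and starvation freedom can be enforced in a self-stabilizing way (Theorem~\ref{thm:stab}). With three actions, self independence costs nothing for these specifications. With two, a system in which each of a group of nodes must keep switching cannot forbid even one combination of their actions.

\section{Related Work}

\noindent{\bf Asynchronous game dynamics.} The model is that of~\cite{JLSW}. Engelberg et al.~\cite{EFSW} studied the complexity of verifying convergence and characterized it in several settings, including ones with outdated information. Dolev et al.~\cite{DELSZ} extended the non-convergence theorem to stateless protocols and to schedules that activate each of $n$ nodes in every $n-1$ steps. They also studied computational power under the synchronous schedule. To our knowledge, neither a characterization of the asynchronously solvable tasks nor any higher-dimensional obstruction was known for this model.

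\vspace{0.04in}\noindent{\bf Fault-tolerant computation.} Biran, Moran, and Zaks~\cite{BMZ} characterized $1$-resilient solvability by graph connectivity. Higher connectivity entered with~\cite{BG,HS,SZ}; see the book~\cite{HKR}, and~\cite{RV} for recent applications. We borrow from this literature the passage from continuous maps to protocols through barycentric agreement, and the use of set agreement to reach a skeleton. The new work lies in the obstruction and in realizing these primitives without failures or private memory.

\vspace{0.04in}\noindent{\bf Topology of game dynamics.} Wilson~\cite{Wilson} proved that generic games have an odd number of Nash equilibria. Milionis et al.~\cite{MPPS} used Conley theory to prove impossibility results for continuous game dynamics. The space that we attach to a set of pure profiles is its \emph{content} in the sense of Biggar and Shames~\cite{BS}, who used it to study the replicator dynamic. Our dynamics are discrete, and no continuity is assumed.

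\vspace{0.04in}\noindent{\bf Circuits and self stabilization.} Limits on two-way arbitration are known in continuous~\cite{Marino} and discrete~\cite{AG} circuit models. Lamport~\cite{Lamport} asked what synchronization is possible without arbiters and answered the question for certain registers. Dijkstra's self-stabilizing mutual exclusion protocols~\cite{Dijkstra} use nodes that read their own states. Section~\ref{sec:stab} determines when this can be avoided.

\section{Asynchronous Dynamics and Tasks}

We first recall the model of~\cite{JLSW}.

\begin{definition}
An \emph{interaction system} has nodes $1,\ldots,n$ with finite action spaces $A_i$. A \emph{state} is an element of $A=\prod_iA_i$, and a \emph{history} is a nonempty finite sequence of states. Node $i$ has a \emph{reaction function} $f_i$ from histories to $A_i$. A \emph{schedule} is a sequence $S_1,S_2,\ldots$ of possibly empty sets of nodes. It is \emph{fair} if each node occurs infinitely often. A schedule extends an initial history to a \emph{trajectory} by
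\[
a_i^s=f_i(\bm a^0,\ldots,\bm a^{s-1})\ \text{ if }i\in S_s,\qquad a_i^s=a_i^{s-1}\ \text{ otherwise.}
\]
\end{definition}

\subsection{Informational Restrictions}

A system has \emph{bounded recall} if, for some $k$, its reactions to histories of length $s\geq k$ depend only on $s$ and the last $k$ states. It is \emph{historyless} if they depend only on the last state. A node is \emph{binary} if its actions are $0$ and $1$, and a system is binary if all its nodes are.

\begin{definition}
The \emph{dependency graph} has an arc $j\to i$ if $f_i$ differs on two histories of equal length that differ only in the actions of $j$. The system is \emph{$t$-independent} if this graph has no directed cycle of length at most $t$. A loop has length one.
\end{definition}

Every system is $0$-independent, and $1$-independence is self independence. As in~\cite{JLSW}, the scheduler can erase bounded recall by idling.

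\begin{lemma}\label{lem:idle}
For every bounded-recall system $\Gamma$ there are times $s_1<s_2<\cdots$ and a historyless system $\Gamma'$ with the same action spaces and no new dependency arcs, such that the following holds. From any initial state, activating $S_r$ at time $s_r$ for each $r$, and nobody at other times, takes $\Gamma$ through the states that $S_1,S_2,\ldots$ produces in $\Gamma'$.
\end{lemma}
\begin{proof}
Let $k$ bound the recall. For $s\geq k$, the reactions to a constant history of length $s$ define a map $A\to A$. There are finitely many such maps, so one occurs at infinitely many times. Let it define $\Gamma'$, and choose the $s_r$ among these times with $s_1\geq k$ and $s_{r+1}\geq s_r+k$.
\end{proof}

Constant reaction functions are preserved by this construction, and their values do not affect the rest of it.

\subsection{Tasks and Protocols}

A \emph{colorless task} $(\cI,\cO,\Delta)$ consists of finite simplicial complexes $\cI$ and $\cO$ and a subcomplex $\Delta(\sigma)\subseteq\cO$ for each simplex $\sigma\in\cI$, with $\Delta(\sigma)\subseteq\Delta(\tau)$ whenever $\sigma\subseteq\tau$. Simplices are nonempty. The set $\sigma$ lists the values proposed, and the simplices of $\Delta(\sigma)$ are the sets of values that may then be decided. In \emph{$k$-set agreement}, these are the subsets of $\sigma$ with at most $k$ elements. \emph{Consensus} is the case $k=1$.

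We write $|\cI|$ for the geometric realization and $\skel^d\cI$ for the simplices of dimension at most $d$, with $\skel^\infty\cI=\cI$. A map $\varphi:|\skel^d\cI|\to|\cO|$ is \emph{carried by} $\Delta$ if $\varphi(|\sigma|)\subseteq|\Delta(\sigma)|$ for all $\sigma\in\skel^d\cI$.

\begin{definition}
A \emph{protocol} is an interaction system with an initial state $\bm a^0$, a binary \emph{input node} for each vertex of $\cI$, and a binary \emph{output node} for each vertex of $\cO$. It may have any number of other nodes. Input and output nodes start at $0$, and a binary node is \emph{raised} when it plays $1$. On input $\sigma\in\cI$, the input node $u$ has the constant reaction $1$ if $u\in\sigma$, and $0$ otherwise. Nothing else depends on $\sigma$.

The protocol \emph{solves} the task if, for every input $\sigma$ and every fair trajectory from $\bm a^0$, no raised output returns to $0$, and the outputs that are eventually raised form a simplex of $\Delta(\sigma)$.
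\end{definition}

Thus proposals arrive at times chosen by the scheduler, decisions are irrevocable, and at least one decision is made. The other nodes need not converge.

\subsection{Closed Sets and Their Complexes}

Consider a historyless system. Write $\bm f_S(\bm a)$ for the state obtained from $\bm a$ by activating $S$, and call $\bm a\to\bm f_S(\bm a)$ a \emph{transition}. Node $i$ is \emph{excited} at $\bm a$ if $f_i(\bm a)\neq a_i$. A set $V\subseteq A$ is \emph{closed} if no transition leaves it. A set $W$ \emph{attracts} $V$ if every fair trajectory starting in $V$ enters $W$.

\begin{definition}
A \emph{box} is a product $B=\prod_iB_i$ of nonempty sets $B_i\subseteq A_i$. Node $i$ is \emph{free} in $B$ if $|B_i|\geq2$. For $V\subseteq A$, let $K(V)$ be the space of mixed profiles (product distributions on $A$) whose support lies in $V$.
\end{definition}

The space $K(V)$ is a polytopal complex with one cell for each box $B\subseteq V$, namely the product of the simplices on the sets $B_i$. We identify boxes with cells. The dimension of $B$ is $\sum_i(|B_i|-1)$, and its facets arise by deleting one action of a free node. The whole space $K(A)$ is convex.

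A pair of spaces $(X,Y)$ is \emph{$d$-connected} if, for every $r\leq d$, every map $(D^r,\partial D^r)\to(X,Y)$ from the $r$-ball is homotopic, relative to $\partial D^r$, to a map into $Y$. We use cellular and simplicial approximation and the homotopy extension property as in~\cite{Hatcher}.

\section{General Computability Result}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $q\geq2$ and $t\geq0$. Let $d=\infty$ if $q=2$ and $t\geq1$, and let $d=t$ otherwise. The following are equivalent for every colorless task $(\cI,\cO,\Delta)$.
\begin{enumerate}
\item[(a)] A $t$-independent, bounded-recall protocol with at most $q$ actions per node solves the task.
\item[(b)] A $t$-independent, historyless protocol with at most $q$ actions per node solves the task.
\item[(c)] There is a continuous map $|\skel^d\cI|\to|\cO|$ carried by $\Delta$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:idle} shows that (a) and (b) are equivalent. We prove that (b) implies (c) in Section~\ref{sec:nec} and the converse in Section~\ref{sec:suf}. Section~\ref{sec:tight} examines the hypotheses, and Section~\ref{sec:crash} derives the table in the introduction.

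\subsection{Proof of Main Theorem: Necessity}\label{sec:nec}

The obstruction is that the dynamics cannot create low-dimensional holes as they leave transient states behind.

\begin{theorem}\label{thm:shape}
In a historyless, $t$-independent system, let $W\subseteq V$ be closed sets such that $W$ attracts $V$. Then $(K(V),K(W))$ is $t$-connected. If the system is binary and $t\geq1$, then $K(V)$ collapses to $K(W)$.

In particular, if a closed set $W$ attracts $A$, then $K(W)$ is $(t-1)$-connected, and it is contractible in the binary case with $t\geq1$.
\end{theorem}

We remove the states of $V\setminus W$ one strongly connected component at a time. Lemma~\ref{lem:comp} selects a component. Lemmas~\ref{lem:binary} and~\ref{lem:general} show that removing it has the required effect.

\begin{lemma}\label{lem:comp}
Let $W\subsetneq V$ be closed sets such that $W$ attracts $V$. There are a nonempty set $C\subseteq V\setminus W$, a node $i$, and an action $x$ such that no transition goes from $V\setminus C$ to $C$, and $a_i=x\neq f_i(\bm a)$ for all $\bm a\in C$.
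\end{lemma}
\begin{proof}
Let $C$ be a strongly connected component of the transition graph on $V\setminus W$ that no other component enters. No transition enters it from $W$ either. If every node were activated in some transition within $C$, a closed walk through these transitions would give a fair trajectory avoiding $W$. So some node $i$ is activated in no such transition. Its action is therefore constant on $C$. It is excited at each $\bm a\in C$, since otherwise $\bm f_{\{i\}}(\bm a)=\bm a$.
\end{proof}

Fix such $C$, $i$, and $x$. The cells of $K(V)$ outside $K(V\setminus C)$ are the boxes that meet $C$.

In a binary self-independent system, each node $j$ is excited at exactly one end of each edge of the cube $A$ in direction $j$. Orient the edge away from that end. Conversely, every orientation of the cube arises from such a system.

\begin{lemma}\label{lem:near}
In a binary self-independent system, let $P$ be a nonempty subset of a box $B$, with no edge directed from $B\setminus P$ to $P$. Then every $\bm b\in B$ equals $\bm f_S(\bm a)$ for some $\bm a\in P$ and some set $S$ of nodes free in $B$.
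\end{lemma}
\begin{proof}
Take $\bm a\in P$ nearest to $\bm b$ in Hamming distance, and let $S$ be the set of coordinates where they differ. Flipping any $j\in S$ in $\bm a$ gives a state of $B\setminus P$. The edge to that state is directed away from $\bm a$, so $j$ is excited at $\bm a$.
\end{proof}

\begin{lemma}\label{lem:binary}
If the system is binary and self-independent, then $K(V)$ collapses to $K(V\setminus C)$.
\end{lemma}
\begin{proof}
Let $B\subseteq V$ be a box that meets $C$ and has $B_i=\{x\}$. Let $B^+$ be obtained by making $i$ free. By Lemma~\ref{lem:near}, each $\bm b\in B$ is $\bm f_S(\bm a)$ with $\bm a\in B\cap C$ and $i\notin S$. Then $\bm f_{S\cup\{i\}}(\bm a)$ is $\bm b$ with coordinate $i$ flipped. Hence $B^+\subseteq V$.

The pairs $(B,B^+)$ partition the cells that meet $C$. Remove them in order of decreasing dimension. When its turn comes, $B$ is a proper face of no remaining cell except $B^+$, so each removal is an elementary collapse.
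\end{proof}

For larger action spaces we use the basic criterion of discrete Morse theory~\cite{Forman,Kozlov}. Let $Y$ be a subcomplex of a finite polytopal complex $X$. Suppose that the cells outside $Y$ are partitioned into pairs $(B,B^+)$, with $B$ a facet of $B^+$. A \emph{closed path} is a cyclic sequence of these pairs in which the smaller cell of each pair is a facet of the larger cell of the preceding pair, and differs from the smaller cell of that pair. If there is no closed path, then $X$ collapses to $Y$.

\begin{lemma}\label{lem:general}
If the system is $t$-independent, then $(K(V),K(V\setminus C))$ is $t$-connected.
\end{lemma}
\begin{proof}
If all nodes of a set $J$ are excited at $\bm a$, let $Q(\bm a,J)=\{\bm f_S(\bm a):S\subseteq J\}$. This box is a cube of dimension $|J|$. For $\bm a\in V$, it lies in $V$, and it meets $C$ if and only if $\bm a\in C$.

Let $X$ consist of $K(V\setminus C)$, all cells of $K(V)$ with at most $t$ free nodes, and all cubes $Q(\bm a,J\cup\{i\})$ with $\bm a\in C$, $i\notin J$, and $|J|=t$. Proper faces of these last cubes have at most $t$ free nodes, so $X$ is a subcomplex. It contains the $t$-skeleton of $K(V)$, so $(K(V),X)$ is $t$-connected. It suffices to collapse $X$ to $K(V\setminus C)$.

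\emph{Pairs of the first kind.} Every set $J$ of at most $t$ nodes induces an acyclic subgraph of the dependency graph. Fix for each such $J$ an order $j_1,\ldots,j_m$ in which $f_{j_r}$ does not depend on $j_r,\ldots,j_m$. Given a box $B\subseteq V$ that meets $C$ and whose set of free nodes is $J$, we scan its coordinates and try to build a state $\bm a\in B$. The coordinates outside $J$ are prescribed by $B$. At step $r$ we have chosen $a_{j_1},\ldots,a_{j_{r-1}}$, so $\rho_r=f_{j_r}(\bm a)$ is already determined.
\begin{itemize}
\item If $|B_{j_r}\setminus\{\rho_r\}|\geq2$, stop. Pair $B$ with the box obtained by adding $\rho_r$ to $B_{j_r}$ if it is absent, or deleting it if it is present.
\item Otherwise $B_{j_r}$ consists of $\rho_r$ and one other action. Let $a_{j_r}$ be that other action, and continue.
\end{itemize}
The two paired boxes $B^-\subset B^+$ have the same free nodes, and their scans stop at the same step with the same $\rho_r$. Every $\bm b\in B^+\setminus B^-$ is reached by a transition from $B^-$. Indeed, replace $b_{j_\ell}$ by $a_{j_\ell}$ for each $\ell<r$, and replace $b_{j_r}$ by any element of $B^-_{j_r}$. At the resulting state of $B^-$, node $j_\ell$ reacts with $\rho_\ell$ for every $\ell\leq r$, so activating a suitable subset of these nodes gives $\bm b$. Since $V$ and $V\setminus C$ are closed, both boxes lie in $V$ and both meet $C$.

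\emph{Pairs of the second kind.} The scan runs to completion exactly when $B=Q(\bm a,J)$ for some $\bm a$, and then it recovers $\bm a$. So the unpaired cells of $X$ that meet $C$ are the cubes $Q(\bm a,J)$ and $Q(\bm a,J\cup\{i\})$ with $\bm a\in C$, $i\notin J$, and $|J|\leq t$. Pair these two cubes. This is unambiguous: the smaller cube determines $\bm a$, and it is the facet of the larger one on which node $i$ plays $x$.

\emph{There is no closed path.} Along a closed path, the set of free nodes other than $i$ never grows, so it is constant. After a pair of the second kind, the path must therefore pass to a facet in which $i$ is not free. The only choice is the facet where $i$ plays $f_i(\bm a)\neq x$, and this facet misses $C$. So all pairs on the path are of the first kind, and the set $J$ of all free nodes is constant.

Let $r$ be the earliest step at which the scan of some box on the path stops. The sets $B_{j_1},\ldots,B_{j_{r-1}}$ never grow, so they are constant, as are the coordinates outside $J$. Hence $\rho_r$ is constant. It is the only action ever added to $B_{j_r}$, so $B_{j_r}\setminus\{\rho_r\}$ is constant too. Thus every scan on the path stops at step $r$. Every larger cell on the path then has $\rho_r$ in coordinate $j_r$, and every smaller cell omits it. So the path returns from each larger cell to its own partner, which is not allowed.
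\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
The set $V\setminus C$ is closed, contains $W$, and is attracted by $W$. Both $t$-connectedness of pairs and collapsing are transitive, so the first two claims follow by induction on $|V\setminus W|$. The last follows from the contractibility of $K(A)$ and the homotopy sequence of the pair.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Let $V_\sigma$ be the set of states reachable from $\bm a^0$ on input $\sigma$, and let $W_\sigma\subseteq V_\sigma$ consist of those with a raised output. Both sets grow with $\sigma$, since the scheduler can postpone activating the additional input nodes. Every finite execution extends to a fair trajectory. Hence, on input $\sigma$, both sets are closed, $W_\sigma$ attracts $V_\sigma$, and the raised outputs at each state of $W_\sigma$ form a simplex of $\Delta(\sigma)$. By Theorem~\ref{thm:shape}, $(K(V_\sigma),K(W_\sigma))$ is $d$-connected.

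We construct a map $\Phi$ on the cone $o*|\skel^d\cI|$ such that
\[
\Phi(o)=\bm a^0,\qquad \Phi(o*|\sigma|)\subseteq K(V_\sigma),\qquad \Phi(|\sigma|)\subseteq K(W_\sigma).
\]
Let $\sigma$ have dimension $r\leq d$, and suppose that $\Phi$ is defined on the cones over its proper faces. Their union $o*|\partial\sigma|$ is an $r$-ball (just $o$ if $r=0$). It is mapped into $K(V_\sigma)$, and its boundary is mapped into $K(W_\sigma)$. Choose a homotopy in $K(V_\sigma)$, relative to the boundary, that moves this map into $K(W_\sigma)$. The ball $o*|\sigma|$ is obtained from $D^r\times[0,1]$ by collapsing each segment over $\partial D^r$, with ends $o*|\partial\sigma|$ and $|\sigma|$. So the homotopy is the required extension.

For a mixed profile $\xi$, let $\xi_w$ be the probability that output $w$ is raised, and put
\[
\psi(\xi)=\Bigl(\sum_w\xi_w\,w\Bigr)\Big/\sum_w\xi_w .
\]
If $\xi\in K(W_\sigma)$, the denominator is at least $1$. The support of $\xi$ is a box in $W_\sigma$, and it contains a state in which all $w$ with $\xi_w>0$ are raised. Hence $\psi(\xi)\in|\Delta(\sigma)|$. The restriction of $\psi\circ\Phi$ to $|\skel^d\cI|$ is continuous and carried by $\Delta$.
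\end{proof}

\subsection{Proof of Main Theorem: Sufficiency}\label{sec:suf}

Put $g=t+1$. Binary nodes suffice to implement any continuous map (Lemma~\ref{lem:cont}). A ring of three-valued nodes solves $g$-set agreement (Lemmas~\ref{lem:type}--\ref{lem:set}). We combine the two at the end.

A \emph{wire} is a binary node that starts at $0$ and never returns to $0$ once raised. A \emph{module} is a historyless, $t$-independent protocol that raises no output if no input is raised. An input node may first be activated at any time. A module therefore remains correct when its inputs are replaced by any wires whose eventually raised set is a simplex of its input complex. So modules can be connected in series, which creates no new dependency cycles.

The basic component is a \emph{latch} for a predicate $\beta$ of the actions of other nodes. It has binary nodes $y_1,\ldots,y_g,z_1,\ldots,z_g$, all initially $0$, with reactions
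\[
y_1\gets\beta\vee y_g,\qquad z_1\gets y_1\wedge\cdots\wedge y_g,\qquad y_j\gets y_{j-1},\quad z_j\gets z_{j-1}\quad(2\leq j\leq g).
\]
Only its output $z_g$ is read by other nodes. Once all the $y_j$ are $1$ they stay so, and hence $z_g$ is a wire. It rises only if $\beta$ held earlier. On a fair trajectory, it does rise if $\beta$ holds from some time on. Every dependency cycle that meets the latch is either the cycle of the $y_j$ or contains all the $z_j$, so it has length at least $g$.

\begin{lemma}\label{lem:cont}
If a continuous map $|\cI|\to|\cO|$ is carried by $\Delta$, then a binary module solves $(\cI,\cO,\Delta)$.
\end{lemma}
\begin{proof}
For each $\tau\in\cI$, take a latch for the predicate ``the set of raised inputs is exactly $\tau$.'' On input $\sigma$, the latches that rise form a chain of faces of $\sigma$ that includes $\sigma$. Such a chain is a simplex of the barycentric subdivision of $\sigma$. Repeating this $N$ times produces a simplex of the $N$th barycentric subdivision of $\sigma$.

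For large $N$, the given map $\varphi$ has a simplicial approximation $\delta$ on the $N$th subdivision of $\cI$. It sends each point $p$ into the smallest closed simplex containing $\varphi(p)$, so it sends simplices subdividing $\sigma$ to simplices of $\Delta(\sigma)$. Let output $w$ compute the disjunction of the wires $u$ with $\delta(u)=w$.
\end{proof}

Now consider cyclic words $x=(x_1,\ldots,x_g)$ over the alphabet $\{0,1,\star\}$. A \emph{copy step} simultaneously replaces $x_j$ by $x_{j-1}$ for all $j$ in some subset of $\Z_g$. A \emph{run} is a sequence of words linked by copy steps. A \emph{block} is a maximal cyclic interval of equal letters, and a constant word has one block.

\begin{definition}
The \emph{type} of a word is $-1$ if it has no $\star$, and $+1$ if all its letters are $\star$. Any other word has $k\geq2$ blocks. Its type is $+k$ if some block of $\star$'s is immediately preceded by $0$, and $-k$ otherwise. The \emph{level} of a word is the absolute value of its type.
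\end{definition}

\begin{lemma}\label{lem:type}
A copy step either preserves the type or lowers the level.
\end{lemma}
\begin{proof}
A copy step deletes and duplicates letters while preserving their cyclic order. If every block survives, the cyclic sequence of block letters is unchanged, and so is the type. Otherwise the number of blocks drops. In that case, either the old word had no $\star$ and the type stays $-1$, or the old level was the old number of blocks and the level drops.
\end{proof}

Let $\cS$ be the boundary complex of the cross-polytope, so $|\cS|=\{p\in\R^g:\|p\|_1=1\}$. Identify the type $\pm k$ with the vertex that is $\pm1$ in coordinate $k$. By Lemma~\ref{lem:type}, the types seen along a run form a simplex of $\cS$.

Next we specify how to load the ring. The idea, familiar from the Hobby--Rice theorem~\cite{HobbyRice}, is to read a point of the sphere as a step function on $[0,1]$. Put $\theta=1/(g+1)$ and $\varepsilon=\theta/3$, and define letters
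\[
\lambda(1,+)=\star,\qquad\lambda(1,-)=0,\qquad\lambda(k,+)=0,\quad\lambda(k,-)=1\quad(k\geq2).
\]
For $p\in|\cS|$ and $1\leq j\leq g$, let $\kappa_j(p)$ be the least $k$ with $|p_1|+\cdots+|p_k|\geq j\theta$. For this $k$ we have $p_k\neq0$, and we set $e_j(p)=\lambda(k,\sgn p_k)$.

\begin{lemma}\label{lem:load}
Let $p,p^1,\ldots,p^g\in|\cS|$ satisfy $\|p^j-p\|_1<\varepsilon$ for all $j$. If $Z$ is the set of types along a run starting at $x=(e_1(p^1),\ldots,e_g(p^g))$, then $-p\notin|Z|$.
\end{lemma}
\begin{proof}
Write $\Lambda(k)=|p_1|+\cdots+|p_k|$ and $\kappa_j=\kappa_j(p^j)$. Let $m$ be the largest index with $p_m\neq0$, and put $\kappa_{g+1}=m$. For $1\leq j\leq g+1$,
\[
\Lambda(\kappa_j-1)<j\theta+\varepsilon\qquad\text{and}\qquad\Lambda(\kappa_j)>j\theta-\varepsilon.
\]
Since $2\varepsilon<\theta$, it follows that $\kappa_1\leq\cdots\leq\kappa_{g+1}$. If $\kappa_j=\kappa_{j+1}=k$, then $|p_k|>\theta-2\varepsilon=\varepsilon$, so $p,p^1,\ldots,p^g$ all have the same sign in coordinate $k$. Thus positions with equal $\kappa_j$ hold equal letters, and $x$ has at most $\kappa_g\leq m$ blocks.

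We claim that $x$ has level less than $m$ or has type $\sgn(p_m)\,m$. Suppose its level is $m$. Then $\kappa_g=m=\kappa_{g+1}$, so $x_g=\lambda(m,\sgn p_m)$. If $m=1$, the word is constant and the claim follows. If $m\geq2$, the word contains $\star$. Its $\star$'s occupy exactly the positions with $\kappa_j=1$, which form a proper prefix. Its only block of $\star$'s is therefore preceded by $x_g$, and the claim follows again.

By Lemma~\ref{lem:type}, the type $-\sgn(p_m)\,m$ does not occur in $Z$. So no point of $|Z|$ has the sign of $-p_m$ in coordinate $m$.
\end{proof}

\begin{lemma}\label{lem:set}
There is a module for $g$-set agreement on $g+1$ values in which $g$ nodes have at most three actions and all others are binary. For $g=1$, it is binary.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the simplex on the $g+1$ values, and fix a homeomorphism $h:|\partial\Sigma|\to|\cS|$. Take an iterated barycentric subdivision $\cJ$ of $\Sigma$ so fine that $h(|\tau|)$ has $\ell_1$-diameter less than $\varepsilon$ for every simplex $\tau\in\cJ$ in the boundary. For a boundary vertex $u$ of $\cJ$, put $e_j(u)=e_j(h(u))$. For an interior vertex, put $e_j(u)=0$. A \emph{mixture} of $\tau\in\cJ$ is a word $x$ with $x_j\in\{e_j(u):u\in\tau\}$ for every $j$. The module has three stages.

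\emph{Stage 1.} As in Lemma~\ref{lem:cont}, turn the input $\sigma\subseteq\Sigma$ into a simplex $\tau\in\cJ$ lying in $|\sigma|$.

\emph{Stage 2.} Take nodes $x_1,\ldots,x_g$, initially $0$. The \emph{lock} is the output of a latch for the predicate ``for every $j$, $x_j=e_j(u)$ for some raised vertex $u$ of $\cJ$.'' While the lock is $0$, node $x_j$ reacts with $e_j(u)$ for the first raised $u$ in a fixed order, or with $0$ if there is none. Once the lock is $1$, it reacts with $x_{j-1}$. For each vertex $u$ and type $\zeta$, the output $(u,\zeta)$ of this stage is a latch for the predicate ``the lock and $u$ are raised, and $x$ has type $\zeta$.'' The only dependency cycle that avoids all latches is the ring, which has length $g$. For $g=1$, only the letters $0$ and $\star$ are used.

While the lock is $0$, every step preserves the truth of its predicate, and fairness eventually makes the predicate true. So the lock rises, and at that moment $x$ is a mixture of $\tau$. From then on $x$ follows a run. The type is eventually constant, so some output rises. The raised outputs form a nonempty subset of $\tau\times Z$, where $Z$ is the set of types along the run.

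Let $\cM_\tau$ be the complex of all nonempty subsets of such products $\tau\times Z$, over all runs from mixtures of $\tau$. Let $\cM$ be the union of all the $\cM_\tau$, and let $\cM_\partial$ be the union over the simplices $\tau$ in the boundary. The two coordinate projections are simplicial maps $\pi_1:\cM\to\cJ$ and $\pi_2:\cM\to\cS$.

\emph{Stage 3.} On $|\cM_\partial|$, the maps $h\circ\pi_1$ and $\pi_2$ are nowhere antipodal. This is Lemma~\ref{lem:load}, applied to $p\in h(|\tau|)$ and the images under $h$ of the vertices that supply the mixture. Normalizing the line segments between the two maps gives a homotopy between them. Since $\pi_2$ is defined on all of $|\cM|$, the homotopy extension property shows that $h\circ\pi_1$ extends from $|\cM_\partial|$ to $|\cM|$. Thus there is a continuous map $F:|\cM|\to|\partial\Sigma|$ that equals $\pi_1$ on $|\cM_\partial|$.

For $\mu\in\cM_\partial$, let $\Theta(\mu)$ be the complex of the smallest face of $\Sigma$ containing $|\pi_1(\mu)|$. For other $\mu\in\cM$, let $\Theta(\mu)=\partial\Sigma$. Then $(\cM,\partial\Sigma,\Theta)$ is a colorless task, and $F$ is carried by $\Theta$. The third stage solves this task using Lemma~\ref{lem:cont}.

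The final output is always a proper face of $\Sigma$. If $\sigma\neq\Sigma$, then $\tau$ lies in the boundary, Stage~2 produces a simplex of $\cM_\tau\subseteq\cM_\partial$, and the final output is a subset of $\sigma$. This is $g$-set agreement.
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
If $d=\infty$, apply Lemma~\ref{lem:cont}. Otherwise $d=t$, and the module of Lemma~\ref{lem:set} has at most $q$ actions per node. For each set of $g+1$ vertices of $\cI$ in turn, feed the current wires for these vertices through a copy of that module, and leave the other wires as they are. Each such step replaces the set of eventually raised wires by a nonempty subset that does not contain all $g+1$ chosen vertices. At the end we have a nonempty $\sigma'\subseteq\sigma$ with at most $t+1$ elements. Apply Lemma~\ref{lem:cont} to the task restricted to $\skel^t\cI$. The result is a simplex of $\Delta(\sigma')\subseteq\Delta(\sigma)$.
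\end{proof}

\subsection{Tightness of Main Theorem}\label{sec:tight}

The order of connectivity in Theorem~\ref{thm:shape} is optimal already for three actions. If the pairs were always $(t+1)$-connected, the proof of necessity applied to Lemma~\ref{lem:set} would give a map from a $(t+1)$-simplex to its boundary that preserves every proper face, contradicting Sperner's lemma. Two examples show that the other features of the model matter.

\begin{example}\emph{Bounded recall is needed.}
With unbounded recall, let output $w$ react with $1$ exactly when $w$ was the first input to be raised, with ties broken by a fixed order. This binary protocol solves consensus and has no dependency cycle at all.
\end{example}

\begin{example}\emph{Simultaneous activation is needed.}
Load two binary nodes with proposed values and lock them as in Stage~2, after which each copies the other. If only one node can be activated at a time, they agree forever after the first copy. Latching their common value solves binary consensus with self-independent nodes.
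\end{example}

\subsection{Connection to Fault-Tolerant Protocols}\label{sec:crash}

The colorless asynchronous computability theorem~\cite{HKR} states the following (see also~\cite[Theorem~1]{RV}). For $N>t$, a colorless task has an $N$-process read/write protocol tolerating $t$ crashes if and only if some continuous map $|\skel^t\cI|\to|\cO|$ is carried by $\Delta$. Comparing this with Theorem~\ref{thm:main} gives the table in the introduction.

\begin{corollary}\label{cor:crash}
For every $q\geq3$ and $N>t\geq0$, a colorless task is solvable by $t$-independent, bounded-recall dynamics with at most $q$ actions per node if and only if it is $t$-resiliently solvable by $N$ read/write processes. For every $t\geq1$, it is solvable by binary such dynamics if and only if it is wait-free solvable for every number of processes.
\end{corollary}

For $t=1$, self independence and a single crash thus rule out exactly the same colorless tasks. The historyless case of the non-convergence theorem of~\cite{JLSW} is the corresponding case of Theorem~\ref{thm:shape}. If a self-independent system is convergent, its fixed points form a closed set $W$ that attracts $A$, so $K(W)$ is connected. Two fixed points cannot differ in exactly one coordinate, so there is only one.

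\section{Applications: Games, Circuits, and Self Stabilization}

\subsection{Two-Action Games}

Historyless, self-independent systems are the best-response dynamics of games with unique best responses~\cite{JLSW}. With two actions per player, such a game determines an orientation of the cube. We show that this ordinal information already supports an index theory.

For a nonempty set $P$ of states, let $\spn P$ be the smallest box containing it. A \emph{source component} of a box is a strongly connected component of the oriented graph on that box that no edge of the box enters.

\begin{definition}
A nonempty set $P$ is an \emph{equilibrium set} if it is a union of source components of $\spn P$, and every player whose action is constant on $P$ is unexcited at some state of $P$. If $c(P)$ is the number of these components, its \emph{index} is $\ind P=(-1)^{\dim\spn P+c(P)-1}$.
\end{definition}

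The singleton equilibrium sets are the pure Nash equilibria. A two-player coordination game has equilibrium sets $\{00\}$, $\{11\}$, and $\{01,10\}$, with indices $1$, $1$, and $-1$. In matching pennies, the only equilibrium set is the whole square.

\begin{theorem}\label{thm:index}
In a two-action game with unique best responses, every closed set $V$ has Euler characteristic
\[
\chi(K(V))=\sum_{\text{equilibrium sets }P\subseteq V}\ind P .
\]
In particular, the indices of all equilibrium sets sum to $1$, and their number is odd. For each equilibrium set $P$, some fair trajectory stays in $P$ and visits each of its states infinitely often, and every state of $\spn P$ is one transition away from $P$.
\end{theorem}
\begin{proof}
Consider the pairs $(B,P)$ in which $B\subseteq V$ is a box and $P$ is a nonempty union of source components of $B$. Give such a pair the weight $(-1)^{\dim B+c(P)-1}$. Here $c(P)$ is the number of strongly connected components of the graph induced on $P$, so it does not depend on $B$. For fixed $B$, the weights sum to $(-1)^{\dim B}$. The total weight is therefore $\chi(K(V))$.

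Now fix $P\subseteq V$. It is a union of source components of a box $B\supseteq P$ if and only if it is such a union in $\spn P$ and each additional free player of $B$ is excited throughout $P$. Any such box lies in $V$, by Lemma~\ref{lem:near}. So if these boxes exist, they correspond to the subsets of the set $E$ of players that are constant and excited throughout $P$. Their weights cancel unless $E$ is empty. In that case $P$ is an equilibrium set and contributes $\ind P$. This proves the formula, and $\chi(K(A))=1$.

By Lemma~\ref{lem:near}, each source component in an equilibrium set $P$ has a transition to every state of $\spn P$. Hence some closed walk of transitions within $P$ visits all of $P$. It activates every player who is not constant on $P$. Each remaining player can be activated, with no effect, at a state of $P$ where that player is unexcited. Repeating the walk gives a fair trajectory.
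\end{proof}

\subsection{Asynchronous Circuits}

In the circuit model of~\cite{JLSW}, a gate is a binary, historyless, self-independent node. A gate that uses its own output reads it through a buffer. By Corollary~\ref{cor:crash}, these circuits solve exactly the colorless tasks that are wait-free solvable for every number of processes. The impossibility of a two-way arbiter therefore extends to every weaker form of $k$-out-of-$(k+1)$ arbitration.

\begin{corollary}
For no $k\geq1$ is there an asynchronous Boolean circuit that, given any nonempty subset of $k+1$ possible requests, irrevocably grants at least one and at most $k$ of the requests made. For $k=2$, such a circuit exists if two gates may be three-valued.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Sperner's lemma. The second is Lemma~\ref{lem:set} with $g=2$.
\end{proof}

\subsection{Self Stabilization}\label{sec:stab}

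The gap between two and three actions persists when there are no inputs and the initial history is arbitrary. Designate $m$ binary nodes as \emph{visible}. A \emph{specification} consists of a set $R\subseteq\{0,1\}^m$ of safe visible states and a set $D\subseteq\{1,\ldots,m\}\times\{0,1\}$ of demands. A subset of $\{0,1\}^m$ \emph{meets} $D$ if, for each $(i,b)\in D$, one of its elements has $i$th coordinate $b$.

\begin{definition}
A system \emph{stabilizes} to $(R,D)$ if every fair trajectory, from every initial history, has two properties. First, it has a finite prefix after which the visible state stays in $R$ under every schedule. Second, for each $(i,b)\in D$, node $i$ plays $b$ infinitely often.
\end{definition}

The first property includes the usual closure requirement of self stabilization: once the system has recovered, it cannot be scheduled back into an unsafe state. This is stronger than asking only that each fair trajectory be eventually safe.

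\begin{theorem}\label{thm:stab}
Let $(R,D)$ be a specification.
\begin{enumerate}
\item[(a)] Some system stabilizes to it if and only if $R$ contains a nonempty set that is connected in the cube and meets $D$. The system can then be taken historyless and self-independent, with two three-valued nodes and all others binary.
\item[(b)] Some binary, self-independent, bounded-recall system stabilizes to it if and only if $R$ contains a subcube that meets $D$.
\end{enumerate}
\end{theorem}

For starvation-free mutual exclusion, $R$ consists of the vectors with at most one $1$, and $D$ demands a $1$ of every visible node. By (b), no asynchronous Boolean circuit stabilizes to this specification, even for $m=2$. By (a), two three-valued gates suffice for every $m$.

\begin{proof}[Proof of (b)]
Suppose a system stabilizes to $(R,D)$. By Lemma~\ref{lem:idle}, we may assume it is historyless. Let $L$ be the closed set of states from which only safe states are reachable. Take an equilibrium set $P$ and its fair trajectory from Theorem~\ref{thm:index}. The trajectory enters $L$, so $P\subseteq L$, and hence $\spn P\subseteq L$. It also satisfies the demands. The visible part of $\spn P$ is the required subcube.

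Conversely, given a subcube, assign constant reactions to its fixed coordinates. Arrange its free coordinates and two extra nodes in a ring, in which one node negates its predecessor and the others copy theirs. If one ring node were eventually constant on a fair trajectory, then all would be, and the ring would have a fixed point. It has none, so all ring nodes switch infinitely often.
\end{proof}

\begin{proof}[Proof of (a)]
For necessity, follow a fair trajectory beyond a prefix that guarantees safety. Whenever several visible nodes change together, the scheduler could have changed any subset of them. So all later visible states lie in one connected component of $R$, and this component meets $D$.

\emph{Workers.} For sufficiency, take a closed walk in $R$ whose vertices meet $D$. After each of its steps, flip two fresh auxiliary bits from $0$ to $1$. This gives a path $\Pi$ in a larger cube, whose coordinates we call \emph{workers}. Its first and last states have the same visible part. The path is induced, because any two consecutive steps flip different coordinates, and any three include two fresh bits. As with the snakes used in~\cite{JLSW}, orient $\Pi$ forward, orient all other edges that touch $\Pi$ toward it, and orient the remaining edges arbitrarily. Under the resulting self-independent \emph{path rule}, a state of $\Pi$ can only stay put or advance, and under a fair schedule it reaches the last state and stays there.

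\emph{Control.} Add nodes $x,y$ with actions in $\Z_3$ and binary flags $z_0,z_1,z_2$. The \emph{phase} is the unique $v\in\Z_3$ with $v\in\{x,y\}\subseteq\{v,v+1\}$. In phase $0$, workers follow the path rule. In the other phases, each reacts with its coordinate of the first state of $\Pi$. Let $G_0$ be the condition that the workers are either off $\Pi$ or at its last state. Let $G_1$ and $G_2$ both be the condition that they are at its first state.

Flag $z_v$ reacts with $1$ exactly when the phase is $v$, the condition $G_v$ holds, and both other flags are $0$. For $w\in\Z_3$, let $\nu(w)=w+1$ if $z_w$ is the only raised flag, and let $\nu(w)=w$ otherwise. Node $x$ reacts with $\nu(y)$, and node $y$ reacts with $\nu(x)$. All these rules are self-independent.

\emph{An invariant.} Once $z_v$ has been activated,
\begin{equation}\label{eq:inv}
z_v=1\quad\Longrightarrow\quad\{x,y\}\subseteq\{v,v+1\}.
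\end{equation}
Indeed, consider a step after which $z_v=1$. If $z_v$ was activated in this step, then before the step the phase was $v$ and the other flags were $0$. If it was not, then $z_v=1$ before the step, and \eqref{eq:inv} held by induction. In both cases $\{x,y\}\subseteq\{v,v+1\}$ before the step, and $\nu$ fixed every value other than $v$. So the inclusion still holds after the step.

Assume from now on that all flags have been activated. In phase $v$, \eqref{eq:inv} gives $z_{v+1}=0$. So the phase can change only to $v+1$, and it does so with $x=y=v+1$ and $z_{v+1}=0$. The new phase cannot end until $z_{v+1}$ rises, which requires $G_{v+1}$ to hold at some state during that phase.

\emph{Progress.} Suppose a fair trajectory stays in phase $v$ forever. Then $G_v$ eventually holds forever. For $v=0$, this is because the workers either never touch $\Pi$ or follow it to its end. The other two flags fall and stay at $0$. Then $z_v$ rises and stays raised, and $x$ and $y$ both become $v+1$. This is a contradiction, so the phases cycle forever.

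\emph{Safety.} After a complete phase $2$, the workers enter phase $0$ at the first state of $\Pi$. From then on, under any schedule, each phase $0$ moves them along $\Pi$ and cannot end before they reach its last state. Phases $1$ and $2$ leave the visible nodes unchanged and return the workers to the first state. So the visible state stays in $R$, and every fair trajectory traverses the closed walk infinitely often.
\end{proof}

\section{Complexity of Solvability}

Checking whether a given historyless system converges is PSPACE-complete~\cite{JLSW,EFSW}. Theorem~\ref{thm:main} settles the decidability of the corresponding design problem, in which the task is given and the system is to be found.

\begin{corollary}
Fix $q$ and $t$, and define $d$ as in Theorem~\ref{thm:main}. Solvability of colorless tasks by $t$-independent, bounded-recall dynamics with at most $q$ actions per node is decidable if $d\leq1$ and undecidable otherwise. In particular, it is undecidable for asynchronous Boolean circuits, but decidable for circuits of three-valued gates.
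\end{corollary}
\begin{proof}
For $d=0$, check that $\Delta(u)$ is nonempty for every vertex $u$. For $d=1$, search for vertices $w_u\in\Delta(u)$ such that $w_u$ and $w_v$ are connected in $\Delta(\{u,v\})$ for each edge $\{u,v\}\in\cI$. For $d\geq2$, consider loop agreement tasks, whose input complex is a triangle. For these, condition (c) says that a given loop in a finite complex is contractible, which is undecidable~\cite{GK,HR}.
\end{proof}

\section{Conclusions and Future Research}

For colorless tasks, the power of bounded-recall asynchronous dynamics is determined by two things: the length of the shortest permitted feedback cycle, and whether nodes may have a third action. The resulting hierarchy coincides with the hierarchy of crash resilience. Several questions remain.

\vspace{1mm}\noindent{\bf Other specifications.} Our results cover colorless tasks and the specifications of Section~\ref{sec:stab}. We have not characterized general long-lived specifications, or self stabilization for $t\geq2$ with three or more actions.

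\vspace{1mm}\noindent{\bf Size and time.} Our protocols use many auxiliary nodes and gates of large fan-in. How large must a protocol be, and what can be solved on a prescribed dependency graph?

\vspace{1mm}\noindent{\bf Other schedules.} Theorem~\ref{thm:main} concerns deterministic nodes under all fair schedules. It would be interesting to know the corresponding hierarchy when delays or the number of simultaneous activations are bounded, or when nodes may randomize.

\end{document}
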